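\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The heavy Fermi polaron: exact thermal spectrum and its inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the injection spectrum of a heavy Fermi polaron at nonzero temperature, in the static zero-range model that describes recent measurements on $^{133}$Cs impurities in a $^6$Li Fermi sea. For every finite scattering length, the response is a convergent sum over complex particle-hole modes with an explicit truncation error. The solution gives the complex weights of the polaron lines, which fix their heights and asymmetries, and a closed form for the amplitude of the Anderson orthogonality catastrophe. We also solve the inverse problem. The Ramsey signal at a single interaction strength, unitarity included, determines the energy distribution of the fermions without assuming thermal equilibrium.
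\end{abstract}

\maketitle

\section{Introduction}

An impurity that is suddenly coupled to a Fermi sea creates particle-hole pairs. For a mobile impurity the outcome is a quasiparticle, the Fermi polaron, which at equal masses is well described by a single pair \cite{Chevy}. For an infinitely heavy impurity the number of pairs diverges at zero temperature, and the quasiparticle peak gives way to the power law of the Anderson orthogonality catastrophe \cite{Anderson,ND}.

Cold atoms have now reached the heavy side of this problem. Rautenberg \textit{et al.}\ prepared $^{133}$Cs impurities in a $^6$Li Fermi sea, with mass ratio $M/m\approx22$ and $T/T_\mathrm{F}\approx0.2$, and recorded injection spectra across a Feshbach resonance \cite{I}. Later measurements of the spectral function and of the Ramsey signal agree, up to small deviations, with the theory of a static impurity, because temperature hides the recoil \cite{II,III}. That theory is the functional determinant approach \cite{Knap,Schmidt}. Like its mass-gap extension \cite{Chen,Ramos}, it is evaluated numerically for each set of parameters.

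Analytic results are more limited. Schmidt \textit{et al.}\ obtained the long-time decay rates and frequencies from Toeplitz asymptotics \cite{Schmidt}. Ohtaka and Tanabe treated the edge singularity, including its amplitude and its thermal rounding \cite{OT}. To our knowledge, neither the weights of the lines nor the full line shape are known analytically at the temperature of the experiment, where $2\pi k_\mathrm{B}T$ exceeds the Fermi energy. Moreover, the comparison with data needs the bath parameters as input. In Ref.~\cite{I}, the $5.7\,\%$ uncertainty of $k_\mathrm{F}$ is the leading systematic error of the interaction parameter.

In this article we calculate the complete spectrum of the static model and show how to recover the bath from the response of the impurity. The work is analytical and contains no measurements or simulations. Our method adapts the Geronimo--Case--Borodin--Okounkov identity \cite{BO,BW} to a zero-range scatterer. Related determinants and thermal form-factor series are known for one-dimensional systems \cite{Goehmann,Gamayun}. In Sec.~\ref{sec:model} we define the model and write its response as a determinant in the time domain. Sec.~\ref{sec:spectrum} presents the exact spectrum, and Sec.~\ref{sec:inverse} its inversion. The proofs are given in the appendices.

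\section{A static impurity in a Fermi sea}\label{sec:model}

We set $\hbar=k_\mathrm{B}=2m=1$ and write $\alpha=1/a$ for the inverse scattering length. Let $h$ and $h_0$ be the Hamiltonians of one fermion with and without a zero-range scatterer at the origin. The Ramsey signal and the linear-response injection spectrum are \cite{Knap,Schmidt}
\begin{equation}
S(t)=\det\!\big[1+\sqrt n\,(e^{ih_0t}e^{-iht}-1)\sqrt n\big],\qquad
A(\omega)=\frac1\pi\re\int_0^\infty S(t)e^{i\omega t}\,\dd t .
\label{eq:S}
\end{equation}
Here $n=n(h_0)$ is the occupation of the bath. Except in Sec.~\ref{sec:inversion}, it is the Fermi function with chemical potential $\mu$ and $\beta=1/T<\infty$.

Only the $s$ wave scatters. Its spectral density, phase shift and retarded $T$ matrix are
\begin{equation}
\rho(E)=\frac{\sqrt E}{\pi},\qquad \delta(E)=-\arctan\big(a\sqrt E\big),\qquad \tau(E)=\frac1{\alpha+i\sqrt E},
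\end{equation}
with principal branches. We use the Fourier convention $\hat u(s)=\int e^{-iEs}u(E)\,\dd E/2\pi$. The kernel $\hat\tau$ vanishes for $s<0$, and for $s>0$ it is
\begin{equation}
\hat\tau(s)=e^{-3\pi i/4}\Big[(\pi s)^{-1/2}-c\,e^{c^2s}\operatorname{erfc}(c\sqrt s)\Big],\qquad c=\alpha e^{-3\pi i/4}.
\label{eq:tauhat}
\end{equation}
The bath enters through its local Green function
\begin{equation}
g(s)=\int_0^\infty\rho(E)n(E)e^{-iEs}\,\dd E ,
\end{equation}
where $g(0)/4\pi$ is the fermion density.

For a radial wave function $u$, put $\langle b|u\rangle=u'(0)$. With $R_0=(z-h_0)^{-1}$, the resolvent of $h$ is $R_0+R_0|b\rangle\tau(z)\langle b|R_0$ \cite{Albeverio}. Inverting the Laplace transform gives
\begin{equation}
e^{ih_0t}e^{-iht}-1=-i\int_0^t\!\dd s\int_0^s\!\dd s'\;e^{ih_0s}|b\rangle\,\hat\tau(s-s')\,\langle b|e^{-ih_0s'} .
\end{equation}
The vectors $\sqrt n\,e^{ih_0s}|b\rangle$ are normalizable and have scalar products $g(s-s')$. Cyclicity of the determinant therefore yields
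\begin{equation}
S(t)=\det(1-i\tau_tg_t),
\label{eq:WH}
\end{equation}
where $\tau_t$ and $g_t$ act on $L^2(0,t)$ with kernels $\hat\tau(s-s')$ and $g(s-s')$. This is the time-domain formulation of Nozi\`eres and De Dominicis \cite{ND}, without a long-time approximation.

\section{Exact injection spectrum}\label{sec:spectrum}

\subsection{Energy and weight of the leading line}

Let $a$ be finite and nonzero. The solution is built from the function
\begin{equation}
\ell(E)=\ln\!\big[1+n(E)(e^{2i\delta(E)}-1)\big]
\end{equation}
for $E>0$, with $\ell=0$ for $E\le0$. The principal logarithm is continuous because $|\delta|<\pi/2$. We define
\begin{align}
\varepsilon&=\frac{i}{2\pi}\int_0^\infty\ell(E)\,\dd E\equiv E_\mathrm{p}-i\gamma,\label{eq:eps}\\
\ln Z&=-\frac1{4\pi^2}\iint\ell'(E)\ell'(E')\ln|E-E'|\,\dd E\,\dd E'
+\frac1{4\pi}\int_0^\infty\frac{\ell(E)\,\dd E}{\sqrt E\,(\alpha+i\sqrt E)} .\label{eq:Z}
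\end{align}
The width $\gamma$ is positive, since $|e^{\ell}|^2=1-4n(1-n)\sin^2\delta$. At any temperature $T>0$,
\begin{equation}
S(t)=Ze^{-i\varepsilon t}\,[1+O(1/t)]\qquad(t\to\infty).
\label{eq:asym}
\end{equation}
This line is the attractive polaron for $a<0$ and the repulsive polaron for $a>0$. The exponent $\varepsilon$ is the one predicted in Ref.~\cite{Schmidt}, and Eq.~(\ref{eq:Z}) supplies its weight.

\subsection{Thermal particle-hole modes}

All corrections to Eq.~(\ref{eq:asym}) can be expressed through a dressed occupation $\nu$ and a Cauchy transform $\Phi$,
\begin{equation}
\nu(z)=\frac1{1+e^{\beta(z-\mu)-2i\delta(z)}},\qquad
\Phi(z)=\frac1{2\pi i}\int_0^\infty\frac{\ell(E)\,\dd E}{E-z}.
\end{equation}
Assume $\mu\ge2T$. This corresponds to $T\lesssim0.4\,T_\mathrm{F}$ and includes the conditions of Ref.~\cite{I}. The poles of $\nu$ in the right half plane are then the solutions of
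\begin{equation}
z_j=\mu+iT\big[(2j+1)\pi+2\delta(z_j)\big],\qquad j\in\mathbb Z .
\label{eq:roots}
\end{equation}
There is exactly one for each $j$, and it can be found by iteration. Roots with $j\ge0$ lie in the upper half plane and act as holes. Roots with $j<0$ lie in the lower half plane and act as particles. Their weights are
\begin{equation}
r_j=\frac{-2iT\sqrt{z_j}}{1-2iT\delta'(z_j)}\times
\begin{cases}e^{2\Phi(z_j)-2i\delta(z_j)},&j\ge0,\\[2pt] e^{-2\Phi(z_j)}/(\alpha^2+z_j),&j<0.\end{cases}
\label{eq:rj}
\end{equation}
For $a>0$ the two-body bound state is a further particle mode, located at $-\alpha^2$ with weight $r_\mathrm{b}=2\alpha e^{-2\Phi(-\alpha^2)}$. For $a<0$ we set $r_\mathrm{b}=0$. The bottom of the band adds one continuum of each kind. We collect all modes into the hole and particle measures
\begin{align}
\int F\,\dd m_\mathrm{h}&=\sum_{j\ge0}r_jF(z_j)+\int_0^{i\infty}\rho\,\nu\,e^{2\Phi-2i\delta}F\,\dd z,\label{eq:mh}\\
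\int F\,\dd m_\mathrm{p}&=\sum_{j<0}r_jF(z_j)+r_\mathrm{b}F(-\alpha^2)+\int_0^{-i\infty}\frac{\rho\,(1-\nu)\,e^{-2\Phi}}{\alpha^2+w}F\,\dd w .\label{eq:mp}
\end{align}
A configuration of $N$ particles $w_i$ and $N$ holes $\zeta_i$ has energy $\Omega_N$ and weight $\dd M_N$,
\begin{equation}
\Omega_N=\sum_{i=1}^N(w_i-\zeta_i),\qquad
\dd M_N=\frac1{N!^2}\Big[\det\frac1{w_i-\zeta_l}\Big]^2\prod_{i=1}^N\dd m_\mathrm{p}(w_i)\,\dd m_\mathrm{h}(\zeta_i).
\end{equation}
Our first main result, proved in Appendices~\ref{app:fact} and \ref{app:modes}, is that for all $t>0$ and all real $\omega$
\begin{equation}
S(t)=Z\sum_{N=0}^\infty\int e^{-i(\varepsilon+\Omega_N)t}\,\dd M_N,\qquad
A(\omega)=\frac1\pi\re\sum_{N=0}^\infty\int\frac{iZ\,\dd M_N}{\omega-\varepsilon-\Omega_N}.
\label{eq:main}
\end{equation}
The terms with $N=0$ are $Ze^{-i\varepsilon t}$ and its transform. Both series converge absolutely. If they are truncated after $N$ pairs, the error of $S(t)$ is at most
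\begin{equation}
\Delta_N(t)=|Z|e^{-\gamma t}\,\frac{\kappa(t)^{N+1}e^{\kappa(t)}}{(N+1)!},\qquad
\kappa(t)=\iint\frac{e^{t\im(w-\zeta)}}{|w-\zeta|^2}\,|\dd m_\mathrm{p}(w)|\,|\dd m_\mathrm{h}(\zeta)| .
\label{eq:err}
\end{equation}
The error of $A(\omega)$ is at most $\pi^{-1}\int_0^\infty\Delta_N\,\dd t$, uniformly in $\omega$. The function $\kappa$ decreases with time and is $O(1/t)$ at late times.

For $\mu<2T$ the series for $S(t)$ and its error bound still hold, with the contours of Appendix~\ref{app:fact}. The point $1/a=0$ is reached as a limit, since Eq.~(\ref{eq:WH}) is continuous in $\alpha$.

\subsection{Line shapes}

Each configuration of discrete modes contributes a pole to the spectrum. With $Z=|Z|e^{-i\vartheta}$, the leading line is
\begin{equation}
A_0(\omega)=\frac{|Z|}\pi\,\frac{\gamma\cos\vartheta+(\omega-E_\mathrm{p})\sin\vartheta}{(\omega-E_\mathrm{p})^2+\gamma^2}.
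\end{equation}
It is asymmetric, as expected for a broadened edge singularity \cite{DS}, and its maximum lies at $E_\mathrm{p}+\gamma\tan(\vartheta/2)$. The phase of $Z$ is therefore needed to convert a peak position into a polaron energy.

For $a>0$, the attractive polaron is the configuration with the bound state filled and a hole at $z_0$. Its complex energy and weight are
\begin{equation}
\varepsilon_\mathrm{att}=\varepsilon-\alpha^2-z_0,\qquad
Z_\mathrm{att}=Z\,\frac{r_\mathrm{b}\,r_0}{(\alpha^2+z_0)^2}.
\label{eq:att}
\end{equation}
For $a<0$, the repulsive feature combines the particle $z_{-1}$ with the hole continuum. It is a branch point at $\varepsilon+z_{-1}$. These configurations give quantitative form to the excitation branches of Ref.~\cite{Schmidt}. The ejection spectrum follows from $A(\omega)$ by detailed balance \cite{Liu}.

\subsection{Orthogonality catastrophe}

At low temperature the integrals in Eq.~(\ref{eq:Z}) can be reduced to a single function of the phase shift $\delta_\mathrm{F}=\delta(\mu)$. With $d=\delta_\mathrm{F}/\pi$ and the Barnes function $G$, Appendix~\ref{app:low} gives
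\begin{align}
Z&=C(\delta_\mathrm{F})\Big(\frac{2\pi T}{i\mu}\Big)^{d^2}[1+o(1)]\qquad(T\to0),\label{eq:lowT}\\
C(\delta_\mathrm{F})&=4^{-d^2}G(1+d)G(1-d)\exp\int_0^{\delta_\mathrm{F}}\Big(\frac{4v^2}{\pi^2}\cot2v+\frac v\pi\tan v\Big)\dd v .\label{eq:C}
\end{align}
The two poles of the integrand at $v=\pi/2$ cancel. The same formulas give $Z_\mathrm{att}$ for $a>0$ when $\delta_\mathrm{F}$ is replaced by $\delta_\mathrm{F}+\pi$.

The low-temperature signal is known to depend on time through $[\pi T/(i\mu\sinh\pi Tt)]^{d^2}$ \cite{YA,OT}. Matching this form to Eq.~(\ref{eq:asym}) identifies $C$ as the amplitude of the zero-temperature power law $C\,(iE_\mathrm{F}t)^{-d^2}$. At weak coupling, $C\simeq1-(\gamma_\mathrm{E}+\ln4)d^2$ with Euler's constant $\gamma_\mathrm{E}$, as in second-order perturbation theory. For the attractive branch at unitarity,
\begin{equation}
C(\pi/2)=G(\tfrac12)\,G(\tfrac32)\approx0.645 .
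\end{equation}

Close to resonance on the attractive side, the weight simplifies also at the experimental temperature. For $k_\mathrm{F}|a|\gg1$, and neglecting terms of order $e^{-\beta\mu}\ln(k_\mathrm{F}|a|)$,
\begin{equation}
|Z|\simeq0.645\Big(\frac{2\pi T}\mu\Big)^{1/4},\qquad
\vartheta\simeq\frac\pi8+\frac{\pi T}{8\mu}+\frac{\pi^3T^3}{48\mu^3}+\dots
\label{eq:unit}
\end{equation}
At $T=0.2\,T_\mathrm{F}$ one has $\beta\mu\approx4.8$, so that $|Z|\approx0.69$ and $\vartheta\approx0.48$. With $\gamma\simeq\pi T/4$ and $E_\mathrm{F}=h\times32$~kHz \cite{I}, the maximum of $A_0$ lies about $1.2$~kHz above the polaron energy.

\section{Characterizing the Fermi sea with the impurity}\label{sec:inverse}

Impurities have been proposed and used as thermometers of a Fermi gas \cite{Mitchison,I}. The exact solution provides two ways to extract more information from them.

\subsection{Temperature and chemical potential}

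For $a>0$, the difference of the two complex polaron energies measures the root $z_0=\varepsilon-\varepsilon_\mathrm{att}-\alpha^2$. Equation~(\ref{eq:roots}) is linear in $T$ and $\mu$, so
\begin{equation}
T=\frac{\im z_0}{\pi+2\re\delta(z_0)},\qquad \mu=\re z_0+2T\im\delta(z_0).
\label{eq:thermo}
\end{equation}
These relations are exact for $\mu\ge2T$. They require the scattering length, but no atom number and no model of the trap. An offset of the bare transition frequency cancels in the difference, as does any exponential decoherence common to both lines.

\subsection{Inversion of the Ramsey signal}\label{sec:inversion}

We now drop the assumption of equilibrium. Let $0\le n(E)\le1$ be any stationary occupation of finite density, and allow $1/a=0$. Whenever $S(t)\ne0$, we can define the in-medium $T$ matrix and its corner element,
\begin{equation}
\mathcal T_t=(1-i\tau_tg_t)^{-1}\tau_t,\qquad U(t)=\mathcal T_t(t,0).
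\end{equation}
Our second main result, proved in Appendix~\ref{app:inv}, is
\begin{equation}
g(t)^*=\frac{i}{U(t)}\frac{\dd^2\ln S}{\dd t^2}-i\int_0^t\!\!\int_0^t g(-s)\,\mathcal T_t(s,s')\,g(s'-t)\,\dd s\,\dd s' .
\label{eq:inv}
\end{equation}
The right-hand side contains the measured signal and integrals of $g$ over time differences smaller than $t$. The Green function can thus be reconstructed step by step in time, at any interaction strength. The structure is that of the inverse spectral methods of Krein and Dyson \cite{Krein}.

The reconstruction is unique and stable in the following sense. Consider two baths whose signals $S_1$ and $S_2$ have no zero on $[0,t_0]$, and suppose that $U_1$ has no zero on $(0,t_0]$. Then
\begin{equation}
\max_{t\le t_0}|g_1(t)-g_2(t)|\le L\sup_{0<t\le t_0}\sqrt t\,\Big|\frac{\dd^2}{\dd t^2}\ln\frac{S_1}{S_2}\Big| .
\label{eq:stab}
\end{equation}
The finite constant $L$ depends on $a$, $t_0$, the densities, and lower bounds on $|S_{1,2}|$ and $\sqrt t\,|U_1|$. The conditions always hold for small enough $t_0$. At unitarity they hold at least up to $t_0=1.2/E_\mathrm{F}$ for every distribution, with $E_\mathrm{F}$ defined by the larger density.

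If $n(E)$ decays exponentially at high energy, $g$ is real analytic. The signal on any initial time interval then determines the whole distribution through
\begin{equation}
n(E)=\frac1{2\sqrt E}\int_{-\infty}^\infty g(s)e^{iEs}\,\dd s .
\end{equation}
Without analytic continuation, data up to $t_0$ give an energy resolution of order $1/t_0$. For $t\to0$, Eq.~(\ref{eq:inv}) reproduces the known law $S\simeq1-8e^{-i\pi/4}(E_\mathrm{F}t)^{3/2}/9\pi^{3/2}$ \cite{Parish}.

Since $g$ does not depend on $a$, signals recorded at different scattering lengths must lead to the same function. This is a test of the static single-impurity model that requires no knowledge of $E_\mathrm{F}$ or $T$.

\section{Conclusion}

We have obtained the thermal injection spectrum of a static zero-range impurity as a convergent series with a known error. The solution gives the complex weights of the polaron lines at the temperature of the Li-Cs experiment and the amplitude of the orthogonality catastrophe at all interaction strengths. We have also shown that the response can be inverted, so that the impurity itself yields the bath parameters that previously had to be supplied to the theory.

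The results apply to a single static impurity, probed in linear response or by ideal Ramsey pulses. They do not include recoil ($m/M\approx0.045$ for Li-Cs), finite impurity concentration, or the saturation caused by the $\pi$ pulses of Ref.~\cite{I}. We have not quantified how these effects and measurement noise limit the precision of Eqs.~(\ref{eq:thermo}) and (\ref{eq:inv}). Comparing reconstructions at several scattering lengths could show whether the residual deviations reported in Refs.~\cite{II,III} are due to the characterization of the bath or to physics beyond the static model.

\appendix

\section{Factorization of the determinant}\label{app:fact}

\emph{Tools.} Consider functions $u(E)=u_\infty+\int\hat u(s)e^{iEs}\dd s$ with $\int|\hat u|\,\dd s<\infty$ and $\int|s||\hat u|^2\dd s<\infty$. They form a Banach algebra $\mathcal A$ that is closed under composition with functions analytic on the closed range. We call $u$ causal if $\hat u=0$ for $s<0$, and anticausal if $\hat u=0$ for $s>0$. Let $W(u)$ be the corresponding convolution operator restricted to $L^2(0,\infty)$. We use three standard facts \cite{BS,BW}.

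(i) The operator $W(uv)-W(u)W(v)$ has the kernel $\int_0^\infty\hat u(s+r)\hat v(-r-s')\,\dd r$. It is a product of two Hilbert--Schmidt Hankel operators and has trace $\int_0^\infty s\,\hat u(s)\hat v(-s)\,\dd s$. It vanishes if $u$ is anticausal or $v$ is causal.

(ii) If $X$ and $Y$ are bounded and $[X,Y]$ is trace class, then $\det(e^Xe^Ye^{-X}e^{-Y})=e^{\tr[X,Y]}$ (Helton--Howe).

(iii) If $J$ is invertible, $J-1$ is trace class, and $P$ and $Q$ are complementary projections, then $\det(PJP)=\det J\,\det(QJ^{-1}Q)$ (Jacobi).

\emph{Regularization.} The kernel $-ig$ has the symbol $\varphi=-2i\sqrt E\,n$ for $E>0$ and $\varphi=0$ otherwise. Hence $f\equiv1+\tau\varphi=e^\ell$. For $a>0$ we first add a small positive imaginary part to $\alpha$, which makes the bound-state term of $\hat\tau$ decay. Then $\hat\tau$ and $\hat\varphi$ are $O(|s|^{-3/2})$ at large $|s|$, and $\tau,\varphi\in\mathcal A$. For $E>0$,
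\begin{equation}
f=\frac{\alpha+i\sqrt E(1-2n)}{\alpha+i\sqrt E}
\end{equation}
is a ratio of two numbers with the same nonzero real part. It avoids $(-\infty,0]$, so $\ell\in\mathcal A$.

We also replace $\tau$ by $\tau-i\lambda$ with small $\lambda>0$, and suppress $\lambda$ in the notation. Because $\im\tau\le-\lambda$ in the upper half plane, $1/\tau$ and $\ln\tau$ are now causal elements of $\mathcal A$.

\emph{Factorization.} Split $\ell=\ell_++\ell_-$ into causal and anticausal parts. Then $f_\pm=e^{\ell_\pm}$ are the boundary values of $e^{\pm\Phi}$ from above and below. Put $\sigma_+=f_+/\tau$ and $\sigma_-=f_-$, so that $1/\tau+\varphi=\sigma_-\sigma_+$. By (i),
\begin{equation}
J\equiv W(f_+^{-1})\big[1+W(\tau)W(\varphi)\big]W(f_-^{-1})
=W(\sigma_+^{-1})W(\sigma_-)W(\sigma_+)W(\sigma_-^{-1}).
\end{equation}
Facts (i) and (ii) give
\begin{equation}
J^{-1}=W(\sigma_-/\sigma_+)\,W(\sigma_+/\sigma_-),\qquad
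\ln\det J=\int_0^\infty s\,\big[\hat\ell(s)-\widehat{\ln\tau}(s)\big]\hat\ell(-s)\,\dd s .
\label{eq:detJ}
\end{equation}
Let $P$ project onto $L^2(0,t)$, and put $x_\pm=PW(\ell_\pm)P$. Causality implies $PJP=e^{-x_+}(1-i\tau_tg_t)e^{-x_-}$. Since $\ell$ is integrable, $x_++x_-$ is trace class, with trace $t\int\ell\,\dd E/2\pi=-i\varepsilon t$. Differentiating $\ln\det(e^{-yx_+}e^{-yx_-})$ with respect to $y$ gives $-\tr(x_++x_-)$. Therefore $\det(PJP)=e^{i\varepsilon t}S(t)$, and (iii) yields
\begin{equation}
S(t)=\det J\;e^{-i\varepsilon t}\det(1-H_pH_q).
\label{eq:BO}
\end{equation}
Here $H_p$ and $H_q$ act on $L^2(0,\infty)$ with kernels $p(t+s+s')$ and $q(t+s+s')$, where
\begin{equation}
p(s)=\int\frac{\dd E}{2\pi}\,e^{-iEs}\,\frac{\tau f_-^2}{f},\qquad
q(s)=-\int\frac{\dd E}{2\pi}\,e^{iEs}\,\frac{\varphi f_+^2}{f}.
\label{eq:pq}
\end{equation}
For $q$ we wrote $\sigma_+/\sigma_-=f_+^2/\tau-\varphi f_+^2/f$ and dropped the first term, which is causal.

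We can now let $\lambda\to0$. The function $\ell$ converges in $\mathcal A$ and in $L^1$, and both symbols in Eq.~(\ref{eq:pq}) converge in $\mathcal A$. The determinant $\det(1-H_pH_q)$ therefore converges. In Eq.~(\ref{eq:detJ}), the term with $\ln\tau$ equals $-(2\pi i)^{-1}\int\ell\,(\ln\tau)'\,\dd E$ by Parseval's identity. By dominated convergence it tends to the second term of Eq.~(\ref{eq:Z}). The other term becomes the first term of Eq.~(\ref{eq:Z}) if one uses $\int\ell'\,\dd E=0$ and
\begin{equation}
\ln|y|=\int_0^\infty\frac{e^{-s}-\cos ys}{s}\,\dd s .
\label{eq:log}
\end{equation}
Thus $\det J\to Z$.

\emph{Expansion in pairs.} For $E>0$ we have $n/f=\nu e^{-2i\delta}$ and $(1-n)/f=1-\nu$. It follows that
\begin{equation}
-\frac\varphi f=2\pi i\rho\,\nu e^{-2i\delta},\qquad
\frac\tau f-\frac1{\alpha-i\sqrt{E-i0}}=-\frac{2\pi i\rho\,(1-\nu)}{\alpha^2+E}.
\end{equation}
Both left-hand sides vanish for $E<0$. The subtracted term, multiplied by $f_-^2$, is analytic in the lower half plane apart from a pole at $-\alpha^2$. This pole is present only for $\re\alpha>0$ and has residue $r_\mathrm{b}$.

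The function $\nu$ has no pole on $[0,\infty)$ and decays exponentially along it. It is therefore regular in some sector $|\arg E|\le\chi$, uniformly in the small imaginary part of $\alpha$. Turning the contours by $\pm\chi$ gives
\begin{equation}
p(s)=-i\int e^{-iws}\,\dd m_\mathrm{p}(w),\qquad q(s)=i\int e^{i\zeta s}\,\dd m_\mathrm{h}(\zeta).
\end{equation}
At this stage the measures are those of Eqs.~(\ref{eq:mh}) and (\ref{eq:mp}) without the roots $z_j$, and with the integrals taken along the rays $\arg\zeta=\chi$ and $\arg w=-\chi$.

Using $\int_0^\infty e^{-i(w-\zeta)s}\dd s=1/[i(w-\zeta)]$ and cyclicity, we find $\det(1-H_pH_q)=\det(1+DD^{\mathsf T})$. The operator $D$ has the kernel $e^{-i(w-\zeta)t/2}/(w-\zeta)$ with respect to the two measures, and its squared Hilbert--Schmidt norm is $\kappa(t)$. The Cauchy--Binet formula now gives the first series in Eq.~(\ref{eq:main}). The same formula with $|\dd m_\mathrm{p}|$, $|\dd m_\mathrm{h}|$ and $D^\dagger$ gives an elementary symmetric function of the squared singular values of $D$. Hence
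\begin{equation}
\int\big|e^{-i\Omega_Nt}\,\dd M_N\big|\le\frac{\kappa(t)^N}{N!}.
\label{eq:bound}
\end{equation}

The function $\Phi$ is bounded, both continuous densities vanish as a square root at the origin, and $|w-\zeta|\ge(|w|+|\zeta|)\sin\chi$ on the rays. The bound state stays a finite distance from the hole ray. So $\kappa(t)$ is finite for $t>0$ and is $O(1/t)$ at late times, uniformly in the imaginary part of $\alpha$. We may therefore remove this imaginary part by dominated convergence. This proves Eq.~(\ref{eq:asym}) and the series for $S(t)$ at all $T>0$.

\section{Thermal modes and convergence}\label{app:modes}

Let $a$ be real and $\mu\ge2T$. For $\re z\ge0$ we have $|\arg\sqrt z|\le\pi/4$ and $|1+a^2z|^2\ge2a^2|z|$. Consequently
\begin{equation}
|\re\delta|<\frac\pi2,\qquad 2|\im\delta|\le\ln(1+\sqrt2)<0.89,\qquad |\delta'|\le\frac1{2\sqrt2\,|z|}.
\end{equation}
The right-hand side of Eq.~(\ref{eq:roots}) thus maps the right half plane into the half plane $\re z\ge1.11\,T$. There its derivative has modulus below $0.64$. By the contraction principle there is exactly one root for each $j$, and it is simple. The bound on $\re\delta$ shows that $\im z_j>0$ exactly when $j\ge0$. On the imaginary axis $|e^{\beta(z-\mu)-2i\delta}|\le(1+\sqrt2)e^{-2}<1$, so $\nu$ is bounded there.

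In each term of the series we now turn the hole rays to $+i\infty$ and the particle rays to $-i\infty$. The Cauchy factors remain regular. For large $|j|$ the roots approach the points $\mu+2\pi iT\mathbb Z$, so $\nu$ is bounded on large arcs whose radii are odd multiples of $\pi T$. The contributions of these arcs vanish exponentially. The residue of $\nu$ at $z_j$ is $-T/[1-2iT\delta'(z_j)]$, which gives Eqs.~(\ref{eq:rj})--(\ref{eq:mp}). The argument for Eq.~(\ref{eq:bound}) applies to the new measures as well, and Eq.~(\ref{eq:err}) follows. The terms containing a root decay exponentially, so $\kappa(t)$ is still $O(1/t)$.

To pass to the frequency domain, we need the behavior of $\kappa$ at short times. At large $y=|\im z|$, we have $\Phi\to0$, $\delta'\to0$ and $|e^{2i\delta}|\to1$. The roots are spaced by $2\pi T$ and have $|r_j|\simeq2Ty^{\pm1/2}$. On the imaginary axis, $|\nu|\le1.2$ and $|1-\nu|\le0.2$ for large $y$. Averaged over one spacing, $|\dd m_\mathrm{h}|$ and $|\dd m_\mathrm{p}|$ thus have densities at most $2.2\,y^{1/2}/\pi$ and $1.2\,y^{-1/2}/\pi$. With $|w-\zeta|\ge|\im w|+|\im\zeta|$ and $\int_0^1\sqrt{(1-u)/u}\,\dd u=\pi/2$, we obtain
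\begin{equation}
\kappa(t)\le\tfrac12\ln(1/t)+O(1)\qquad(t\to0).
\end{equation}
Therefore $e^{-\gamma t+\kappa(t)}$ is integrable on $(0,\infty)$. Fubini's theorem allows the series to be transformed term by term, which gives the formula for $A(\omega)$ and its error bound.

\section{Low temperatures and strong interactions}\label{app:low}

\emph{Leading line.} With $x=\beta(E-\mu)$, differentiation gives
\begin{equation}
\dd\ell=2i\nu\,\dd\delta+(n-\nu)\,\dd x .
\label{eq:dl}
\end{equation}
Fix $a$ and $\mu>0$, and let $T\to0$. Then $\nu$ stays bounded and tends to a step function, and $|n-\nu|\le\mathrm{const}\times e^{-|x|}$. The first term of Eq.~(\ref{eq:dl}) converges in $L^{3/2}$, with an exponentially small tail, to $2i\delta'(E)\,\dd E$ on $(0,\mu)$. The second is a peak at $\mu$ of weight $-2i\delta_\mathrm{F}+O(T)$ and limiting profile
\begin{equation}
B(x)=\frac1{1+e^x}-\frac1{1+e^{x-2i\delta_\mathrm{F}}},\qquad
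\int B(x)e^{iux}\dd x=i\pi\,\frac{e^{-2\delta_\mathrm{F}u}-1}{\sinh\pi u}.
\end{equation}
The logarithm is locally in $L^3$, so the limits may be inserted into Eq.~(\ref{eq:Z}) with an error $o(1)$. There are three contributions.

First, by Eq.~(\ref{eq:log}), the interaction of the peak with itself gives
\begin{equation}
d^2\ln(2\pi T)-\int_0^\infty\frac{\dd v}v\Big[\frac{\sinh^2(vd)}{\sinh^2v}-d^2e^{-2v}\Big]
=d^2\ln(2\pi T)+\ln[G(1+d)G(1-d)].
\end{equation}
The equality holds because the integral has the Taylor series $(1+\gamma_\mathrm{E})d^2+\sum_{k\ge2}\zeta(2k-1)d^{2k}/k$, which is that of $-\ln[G(1+d)G(1-d)]$.

Second, the rest of the double integral is $Y-2dI$. With $E(v)=\alpha^2\tan^2v$,
\begin{equation}
I=\frac1\pi\int_0^{\delta_\mathrm{F}}\ln[\mu-E(v)]\,\dd v,\qquad
Y=\frac1{\pi^2}\int_0^{\delta_\mathrm{F}}\!\!\int_0^{\delta_\mathrm{F}}\ln|E(v)-E(v')|\,\dd v\,\dd v' .
\end{equation}
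Factorizing $\tan^2\delta_\mathrm{F}-\tan^2v=\sin(\delta_\mathrm{F}-v)\sin(\delta_\mathrm{F}+v)/(\cos\delta_\mathrm{F}\cos v)^2$ gives
\begin{equation}
I=d\ln(4\mu)-\frac2\pi\int_0^{\delta_\mathrm{F}}v\cot v\,\dd v,\qquad
Y-2dI=-d^2\ln(4\mu)+\frac4{\pi^2}\int_0^{\delta_\mathrm{F}}v^2\cot2v\,\dd v .
\end{equation}
The second identity follows by differentiating at fixed $\alpha$ and using $\partial Y/\partial\delta_\mathrm{F}=2I/\pi$.

Third, since $\alpha+i\sqrt E=\alpha e^{-i\delta}/\cos\delta$, the last term of Eq.~(\ref{eq:Z}) tends to $\pi^{-1}\int_0^{\delta_\mathrm{F}}v(\tan v-i)\,\dd v$. The sum of the three contributions is Eq.~(\ref{eq:lowT}).

At $\delta_\mathrm{F}=\pi/2$, write $2\cot2v=\cot v-\tan v$ and substitute $v\to\pi/2-v$ in the terms containing $\tan v$. The integral in Eq.~(\ref{eq:C}) becomes $\pi^{-1}\int_0^{\pi/2}v\cot v\,\dd v=\frac12\ln2$, which cancels the factor $4^{-1/4}$.

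\emph{Attractive line for $a>0$.} Integration by parts gives $\Phi(z)=-(2\pi i)^{-1}\int\ln(z-E)\,\dd\ell$. For $z=\mu+Ty$ with $\im y>0$, Eq.~(\ref{eq:dl}) then yields
\begin{equation}
e^{\Phi(z)}\simeq e^{-I}(2\pi iT)^d\,\frac{\Gamma(\frac12-\frac{iy}{2\pi})}{\Gamma(\frac12-d-\frac{iy}{2\pi})}.
\end{equation}
The ratio of gamma functions is the factor of $\cosh(y/2-i\delta_\mathrm{F})/\cosh(y/2)$ that is analytic in the upper half plane. Its normalization is fixed by the behavior at large $y$. At the root $z_0$ we have $y\to i\pi(1+2d)$, and the ratio becomes $\Gamma(1+d)$. Moreover, $\Phi(-\alpha^2)\to(2/\pi)\int_0^{\delta_\mathrm{F}}v\tan v\,\dd v$. Equation~(\ref{eq:att}) then gives $Z_\mathrm{att}/Z\simeq R\,(2\pi T/i\mu)^{1+2d}$, with
\begin{equation}
R=\frac2\pi\,|\sin\delta_\mathrm{F}|^3\cos\delta_\mathrm{F}\;\Gamma(1+d)^2\,16^{-d}\exp\Big(\frac8\pi\int_0^{\delta_\mathrm{F}}v\cot2v\,\dd v\Big).
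\end{equation}
By $G(1+z)=\Gamma(z)G(z)$, the functions $R\,C(\delta_\mathrm{F})$ and $C(\delta_\mathrm{F}+\pi)$ have the same logarithmic derivative. Both tend to $C(\pi/2)$ as $\delta_\mathrm{F}\to-\pi/2$, so they are equal.

\emph{Near resonance.} Equation~(\ref{eq:unit}) is an approximate evaluation of Eq.~(\ref{eq:Z}). For large negative $a$, the first term of Eq.~(\ref{eq:dl}) has weight $i\pi$ and is concentrated at $E\sim\alpha^2$, where $\nu=1+O(e^{-\beta\mu})$. The second term becomes $\dd x/\sinh(x+i0)$. The calculation above then applies at fixed $T$, except that $\ln E$ must not be replaced by $\ln\mu$ inside the peak. The peak couples to $\ln E$ with coefficient $-i/2\pi$ in the first term of Eq.~(\ref{eq:Z}) and $+i/4\pi$ in the second. Equation~(\ref{eq:lowT}) is therefore multiplied by the pure phase
\begin{equation}
\exp\Big[-\frac i{4\pi}\int_{-\beta\mu}^\infty\frac{\ln(1+Tx/\mu)}{\sinh x}\,\dd x\Big].
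\end{equation}
Expanding the logarithm gives Eq.~(\ref{eq:unit}).

\section{Proof of the inversion formula}\label{app:inv}

Put $\varphi_t=-ig_t$ and $\mathcal V_t=\varphi_t-\varphi_t\mathcal T_t\varphi_t$, and let $V(t)=\mathcal V_t(0,t)$. We first show that
\begin{equation}
\frac{\dd^2\ln S}{\dd t^2}=U(t)V(t)\qquad\text{wherever }S(t)\ne0,
\label{eq:UV}
\end{equation}
which is Eq.~(\ref{eq:inv}) after rearranging.

Multiply $g$ by a complex parameter $\xi$. For small $|\xi|$, the series $\ln S=\sum_N(-1)^{N+1}\tr(\tau_t\varphi_t)^N/N$ converges absolutely. Each trace is an integral of $\prod_i\hat\tau(s_i-u_i)\hat\varphi(u_i-s_{i+1})$ over $2N$ times in $[0,t]$, with $s_{N+1}=s_1$. Causality requires $s_i>u_i$. Hence the latest time is one of the $s_i$, and the earliest is one of the $u_i$.

The $N$ choices of the latest time cancel the factor $1/N$. Cutting the loop at the two extreme times leaves one chain $\tau\varphi\cdots\tau$ and one chain $\varphi\tau\cdots\varphi$. Both are integrated over the interval between the extremes. If this interval has length $s$, the chains sum, with their signs, to $U(s)$ and $V(s)$. The position of the interval ranges over a length $t-s$. Thus $\ln S(t)=\int_0^t(t-s)U(s)V(s)\,\dd s$, which proves Eq.~(\ref{eq:UV}) for small $|\xi|$.

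At a fixed time, $S$ is entire in $\xi$, and $U$ and $V$ are analytic away from its isolated zeros. The identity, understood in the sense of distributions near that time, continues to $\xi=1$ along a path that avoids these zeros. Since $UV$ is continuous, it then holds pointwise.

For the stability bound, let $\Delta$ denote the difference between the two baths and put $\eta(t)=\int_0^t|\Delta g|\,\dd s$. On $[0,t_0]$ the kernels $\mathcal V_t$ are bounded, because $S$ has no zero. Since $\mathcal T_t=\tau_t-\tau_t\mathcal V_t\tau_t$, both $|\mathcal T_t(t,t-s)|$ and $|\mathcal T_t(s,0)|$ are $O(s^{-1/2})$. We also have
\begin{equation}
\Delta\mathcal T_t=-\mathcal T_{t,1}\,\Delta\varphi_t\,\mathcal T_{t,2}.
\end{equation}
In the corner element of this identity, integrate first at fixed argument of $\Delta\hat\varphi$. The bound $\int_0^r[s(r-s)]^{-1/2}\dd s=\pi$ gives $|\Delta U(t)|\le c_1\eta(t)$.

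The kernels $\varphi_t\mathcal T_t$ and $\mathcal T_t\varphi_t$ are bounded, so the same identity gives $|\Delta(\varphi_t\mathcal T_t\varphi_t)(0,t)|\le c_2\eta(t)$. From Eq.~(\ref{eq:UV}), $U_1\Delta V=\Delta(\ln S)''-V_2\Delta U$. With $|U_1|\ge c_3t^{-1/2}$, we arrive at
\begin{equation}
|\Delta g(t)|\le c_3^{-1}\sqrt t\,|\Delta(\ln S)''|+c_4\int_0^t|\Delta g(s)|\,\dd s .
\end{equation}
Gronwall's inequality proves Eq.~(\ref{eq:stab}).

Finally, $S\to1$ and $U/\hat\tau\to1$ as $t\to0$, so a suitable $t_0$ always exists. At unitarity, $|\hat\tau(s)|=(\pi s)^{-1/2}$ and $|g|\le2E_\mathrm{F}^{3/2}/3\pi$. The norm of $\tau_t\varphi_t$ on bounded functions is then at most $X=4(E_\mathrm{F}t)^{3/2}/3\pi^{3/2}$. For $X<1$, the Neumann series gives $S\ne0$ and $|U/\hat\tau-1|\le2X/(1-X)$. Hence $U\ne0$ for $X<1/3$, which includes all $t\le1.2/E_\mathrm{F}$.

\end{document}
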